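# Yang–Lee zeros of disordered dielectrics reach every real field at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider randomly placed Ising dipoles in three dimensions, coupled by the untruncated dipole–dipole force and by a short-range force with an arbitrarily weak continuous random part. We prove that the Yang–Lee (YL) zeros have positive density near every real field, at every temperature and every concentration $0<p<1$. A typical large sample has at least $\exp[-\exp(C\ln^3(1/\varepsilon))]$ zeros per site within distance $\varepsilon$ of a given real field. Random local field theory predicted "Griffiths tails" only on the imaginary axis and only below the Curie temperature of the undiluted crystal. In the microscopic model the tails obey neither restriction, and they leave no YL gap. They are caused by rare groups of dipoles that amplify the applied field. The proof uses no mean field approximation, circle theorem or cluster expansion.

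---

Griffiths [1] proved that dilution can make an Ising ferromagnet singular at zero field even though it has no long-range order (see also [2]). Below the Curie temperature $T_c(1)$ of the pure magnet, rare undiluted regions bring the YL zeros arbitrarily close to the origin. The argument rests on the circle theorem [3]. The resulting tail of the density of zeros was studied in [4,5]. For short-range spin glasses, where the circle theorem fails, numerical evidence for a similar tail was given in [6].

In dielectrics the dominant force is dipolar. It changes sign and is not absolutely summable, so a rare region cannot be isolated from its surroundings. Timonin [7] argued that the Griffiths phase survives nevertheless. Stephanovich [8] calculated the density of zeros from a self-consistent equation with a Gaussian random field, assuming that the zeros lie on the imaginary axis. He found tails between the transition temperature of the dilute crystal and $T_c(1)$. Those tails end at a YL edge, a finite distance from the origin. Rigorous work on dipolar lattices includes the thermodynamic limit in zero field [9] and, recently, in an applied field [10]. We know of no proof of Griffiths tails for them.

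Here we prove that the tails exist, in a much larger region than was predicted. The mechanism resembles the funnel defects that concentrate the current in random resistor networks [11]. Dipoles at each distance scale can add a comparable amount to the field at a point. A suitable arrangement over many scales therefore turns a small change of the applied field into a large local one.

We use a cubic lattice in a periodic box whose side $N$ is a power of two. The occupation numbers $\eta_x\in\{0,1\}$ are independent with mean $p$. Put $s_x=\eta_x\sigma_x$, where $\sigma_x=\pm1$. With the inverse temperature absorbed into the couplings and the field,

$$
Z(h)=\sum_\sigma\exp\Big[\tfrac12\sum_{x\ne y}K(x-y)s_xs_y+\sum_{\langle xy\rangle}\xi_{xy}s_xs_y+h\sum_xs_x\Big],\tag{1}
$$

$$
K(x)=\frac g{4\pi}\,\frac{3x_3^2-|x|^2}{|x|^5}+J(x),\qquad g>0 .\tag{2}
$$

Here $J$ is any even real function with $J(x)=O(|x|^{-4})$. This includes the soft-phonon interaction of [8]. In the box, $J$ is periodized and the dipolar term is given by the Ewald sum with conducting boundary conditions. That is, the dipolar term is minus the kernel of the operator $D$ with Fourier multiplier $g\,d(k)$, where $d(k)=k_3^2/|k|^2$ and $d(0)=0$.

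The nearest-neighbour couplings $\xi_{xy}$ describe local distortions of the host. They are bounded, independent of each other and of $\eta$, and identically distributed. We assume that their law has a nonzero absolutely continuous part. They may be arbitrarily weak, and they may vanish on all but an arbitrarily small fraction of the bonds.

Let $\mathcal N(h_0,\varepsilon)$ count the zeros of $Z$ in $|h-h_0|<\varepsilon$, with multiplicity. Our main result is the following.

*For every such model with $0<p<1$ and every real $h_0$ there is a constant $C$ such that, for each $0<\varepsilon\le1/2$ and all sufficiently large $N$,*

$$
\mathcal N(h_0,\varepsilon)\ \ge\ N^3\exp\!\big[-\exp\big(C\ln^3(1/\varepsilon)\big)\big]\tag{3}
$$

*with probability at least $1-e^{-N}$.*

The proof has four steps. We construct trial states in needle-shaped boxes. We use them to show that the field in a long empty cavity is close to the applied field, whatever the phase of the crystal. We place an amplifier in the cavity. Finally we show that the zeros are at least as numerous as (3) requires, because such amplifiers occur with positive density.

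Since $Z$ is even, we take $h_0\ge0$. The positive constants $c,C$ may change from line to line, and do not depend on $N$, $\varepsilon$ or any length scale. We regard $s$ as a function that is constant on unit cells, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Averaging the dipolar kernel over two cells changes it by $O(|x-y|^{-4})$. Hence, up to a term independent of $\sigma$ and $h$, the exponent in (1) is

$$
-\tfrac12(s,Ds)+W+h(1,s),\qquad 0\le D\le g,\tag{4}
$$

where $W$ is a pair interaction with couplings $O(|x-y|^{-4})$.

We shall need slightly more general bonds. In a *medium of range* $r_0$, the disorder consists of independent, identically distributed site variables $\omega_x$, which include $\eta_x$. Each $\xi_{xy}$ is a bounded, translation-covariant function of the variables within distance $r_0$. For a box $\Lambda$, let $W_\Lambda$ contain the pairs inside $\Lambda$, omitting the $\xi$ terms within $r_0$ of its boundary. Then $W_\Lambda$ involves only $\omega_\Lambda$. Cutting a region into boxes of shortest side $\ell$ changes $W$ by at most $C(r_0+\ln\ell)/\ell$ per site. Errors at scale $R$ are measured by

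$$
\delta_R=C\exp\big[-c(\ln R)^{1/3}\big],\tag{5}
$$

again with changing constants.

We begin with the trial states. Fix a large dyadic $R\le N$ and a medium of range $r_0\le R^{1/100}$. Let $D_\rho$ be the screened operator with multiplier $gk_3^2/(|k|^2+\rho^{-2})$. Let $f_\rho(a)=N^{-3}\mathbb E\ln Z$ be the pressure of (4) with $D_\rho$ in place of $D$ and real field $a$. It is smooth, convex and 1-Lipschitz in $a$. It decreases with $\rho$, and $0\le f_\rho-f_\infty\le g/2$.

Let $A$ be the power of two nearest to $\exp[(\ln R)^{1/3}]$. Let $\Lambda$ be a needle with dyadic sides $\ell\times\ell\times A\ell$, where $\ell\ge R^{1/20}$ and $A\ell\le R^{1/10}$. A *state* $\pi$ is a joint law of $(\omega_\Lambda,\sigma_\Lambda)$ with the correct marginal for $\omega_\Lambda$. With $\mathcal S$ denoting conditional entropy, define for $|m|\le1$

$$
\mathcal P(\pi;a,m)=\frac{\mathcal S(\sigma_\Lambda|\omega_\Lambda)+\mathbb E_\pi\big[W_\Lambda+a(1_\Lambda,s)-\frac12(u1_\Lambda,Du1_\Lambda)\big]}{|\Lambda|},\qquad u=s-m .\tag{6}
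$$

Let $\pi_a$ be the marginal in $\Lambda$ of the joint law of disorder and spins in the model with $D_{A\ell}$ and field $a$. We claim that

$$
\mathcal P(\pi_a;a,m)\ge f_{A\ell}(a)-C\ln A\,\big[f_{\ell/A}(a)-f_{A\ell}(a)\big]-CA^{-1/2}.\tag{7}
$$

By subadditivity, the entropy per site in $\Lambda$ is at least that in the whole box. The change in $W$ is within the stated error. It remains to estimate the dipolar term.

Averaging over all continuous translations of $\Lambda$ changes its expectation per site by $O(\ell^{-1/2})$. By Parseval's identity, the average of $|\Lambda|^{-1}(u1_\Lambda,Du1_\Lambda)$ equals $g\sum_k|\hat u_k|^2\,\overline{d(k+q)}$, where $\sum_k|\hat u_k|^2\le4$. The bar denotes an average over a random wave vector $q$ with weight proportional to $|\hat 1_\Lambda(q)|^2$. Its components are independent, and each value $q_i\in(2\pi/N)\mathbb Z$ has probability at most $N^{-1}\min(\ell_i,4/\ell_iq_i^2)$, where $\ell_i$ is the corresponding side. Outside an event of probability $CA^{-1/2}$ we therefore have $|q|\le2A^{1/2}/\ell$ and $|q_3|\le A^{-1/2}/\ell$. Call $1/(A\ell)\le|k|\le A/\ell$ the *band*. Then

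$$
\overline{d(k+q)}\le\frac{k_3^2}{|k|^2+(A\ell)^{-2}}+C\ln A\;d(k)1_{\rm band}(k)+CA^{-1/2}.\tag{8}
$$

For $|k|>A/\ell$, this follows from $|\nabla d|\le C/|k|$. For the remaining $k$, put $k_*=\max(|k|,1/\ell)$. If $|k_3|\ge k_*/2$, then $k$ lies in the band and $d(k)\ge1/4$, so (8) is trivial.

Suppose that $|k_3|<k_*/2$. Every $q_\perp$ with $|k_\perp+q_\perp|\le k_*/2$ then has probability at most $C/(k_*N)^2$, because either $k_*=1/\ell$ or one component of $q_\perp$ exceeds $k_*/4$ in modulus. Thus $|k_\perp+q_\perp|\le\tau k_*$ has probability at most $C\tau^2$ for all $\tau\ge A^{-1/2}$. Outside the exceptional event, $|k_3+q_3|\le\theta k_*$ with $\theta=|k_3|/k_*+A^{-1/2}$. Summing over dyadic $\tau$ gives
$$\overline{d(k+q)}\le C\theta^2\ln A+CA^{-1/2}.$$
Since $k_3^2/k_*^2$ is at most $d(k)$ in the band and at most $A^{-2}$ below it, (8) follows.

In the band, the multiplier of $D_{A\ell}-D_{\ell/A}$ is at least $g\,d(k)/4$. Jensen's inequality gives
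$$\frac g8\,\mathbb E\sum_{\rm band}d(k)|\hat u_k|^2\le f_{\ell/A}-f_{A\ell}.$$
Together with (8), this proves (7).

Now tile the box with independent copies of $\pi_a$, and take $m=f_{A\ell}'(a)$. The functions $u1_\Lambda$ are independent and centred, so different needles have no mean dipolar interaction. Since $D1=0$, the Gibbs variational principle yields $f_\infty\ge\mathcal P-CA^{-1/2}$. For $y(\rho)=f_\rho-f_\infty$, inequality (7) becomes
$$y(A\ell)\le C\ln A\,[y(\ell/A)-y(A\ell)]+CA^{-1/2}.$$
Each multiplication of $\rho$ by $A^2$ thus contracts the excess of $y$ over $CA^{-1/2}$ by a factor $1-c/\ln A$. The allowed interval of $\ell$ accommodates $c\ln R/\ln A$ such steps. Hence $y(\ell/A)\le\delta_R$ for the largest allowed $\ell$, uniformly in $a$.

Fix this $\ell$, and put $\rho=A\ell$ and $f=f_\rho$. Let $F(a)$ be the average of $f$ over $[a-R^{-1/10},a+R^{-1/10}]$, and let $M=F'$. Then $|M|\le1$ and $0\le M'\le R^{1/10}$. Mix the states $\pi_{a'}$ over the same interval. By concavity of the entropy, we obtain for every $a$ a state $\bar\pi_a$ with

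$$
\mathbb E_{\bar\pi_a}s_x=M(a)\quad(x\in\Lambda),\qquad \mathcal P(\bar\pi_a;a,M(a))\ge f(a)-\delta_R .\tag{9}
$$

We turn to the second step, the field in a cavity. Its scheme follows the large-scale regularity theory of homogenization [12,13]: at each scale we compare the system with a solution of a macroscopic equation.

Let $w$ be a large power of two. Put $Q_R=[-R/2,R/2)^3$ and $\Gamma=\{-w/2\le x_1,x_2<w/2\}$. The *cavity* is $\Gamma\cap Q_{w^2}$. Condition on its occupied sites forming a prescribed set of at most $w^2$ cells in $Q_{w/2}$. Assume that the bonds are bounded and have the following property outside an event of probability $w^{-2}$: for every dyadic $R\in[w,N]$, they agree in $Q_R\setminus\Gamma$ with those of a prescribed medium of range at most $R^{1/100}$. This medium may depend on $R$.

We claim that, for each real $h$ with $|h|\le h_0+1$, the Gibbs measure satisfies

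$$
{\rm Prob}_{\rm Gibbs}\Big\{\sup_{Q_{w/2}}\big|D(s1_{Q_w^c})\big|>\delta_w\Big\}\le\frac1w\tag{10}
$$

with disorder probability at least $1-1/w$.

Fix $R$, and write $Q=Q_R$ and $G=Q\setminus\Gamma$. Given the spins outside $Q$, define a macroscopic field $\psi=\psi_R$ by

$$
\psi=b_R-D\big(M(\psi)1_G\big),\qquad b_R=h-D(s1_{Q^c}).\tag{11}
$$

A solution is $\psi=b_R+D^{1/2}v$, where $v$ is the unique minimizer of the strictly convex, coercive functional $\frac12\|v\|^2+\int_GF(b_R+D^{1/2}v)$. For $R=N$ this gives $\psi_N=h$, because $1_G$ does not depend on $x_3$. For $R=w$ the set $G$ is empty, and $\psi_w=h-D(s1_{Q_w^c})$ is the field we wish to control.

We can write $\psi=h+\partial_3\varphi$ with $\varphi\in H^1$. Inside $Q$ we have $\Delta\varphi+g\partial_3[1_GM(h+\partial_3\varphi)]=0$, and $1_G$ is independent of $x_3$ there. Difference quotients in $x_3$ show that $\psi\in H^1_{\rm loc}(Q)$ and that
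$$\Delta\psi+g\partial_3[1_GM'(\psi)\partial_3\psi]=0.$$
Test this equation with $\zeta^2v$, where $v=(\psi-a)_+$, $a$ is a constant and $\zeta$ is a smooth cutoff in $Q$. One of the two terms containing $M'$ is nonnegative. The other is $g\int_G\partial_3(\zeta^2)\,\partial_3\!\int_0^vtM'(a+t)\,dt$, and its inner integral lies between $0$ and $2v$. Integration by parts gives

$$
\int|\nabla(\zeta v)|^2\le\int v^2|\nabla\zeta|^2+2g\int v\,|\partial_3^2(\zeta^2)| .\tag{12}
$$

The same holds for $v=(a-\psi)_+$. The susceptibility $M'$ has dropped out of (12). This is why no restriction on the temperature is needed.

De Giorgi's iteration [14] turns (12) into a pointwise bound. Rescale $Q$ to the unit cube, which preserves (12). For $0<\chi\le1$, let $Y_j$ be the integral of $(\psi-a-\chi+2^{-j}\chi)_+^2$ over the concentric cube of side $\frac12+2^{-j-2}$. In that cube, the set where $\psi$ exceeds the next level has measure at most $4^{j+1}Y_j/\chi^2$. The right side of (12) at the next level is at most $C8^jY_j/\chi$. The Sobolev and Hölder inequalities give
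$$Y_{j+1}\le C\,32^j\chi^{-7/3}Y_j^{5/3}.$$
Hence $Y_j\to0$ if $Y_0\le c\chi^{7/2}$. With a change of the constants in (5), we conclude that

$$
R^{-3}\int_{\frac34Q}(\psi-a)_+^2\le\delta_R\quad\Longrightarrow\quad\psi\le a+\delta_R\ \text{ on }Q_{R/2},\tag{13}
$$

and similarly for lower bounds.

Next we show that the true field is close to $\psi$. Call the spins outside $Q$ *tame* if

$$
\|b_R1_Q\|\le(h_0+2+6g)R^{3/2}.\tag{14}
$$

In that case $\|\psi1_Q\|\le CR^{3/2}$. By (12), the $L^2$ norm of $\nabla\psi$ over the points of $Q$ at distance at least $l$ from $\partial Q$ is at most $CR^{3/2}/l$.

Divide $Q$ into dyadic blocks of side comparable to $R^{1/2}$. Let $\bar G$ be the union of the blocks in $G$ at distance at least $R^{3/4}$ from $\partial Q$. Then $|G\setminus\bar G|\le CR^{11/4}$. On each block of $\bar G$, let $a(x)$ be the mean of $\psi$ rounded to a multiple of $1/R$. Poincaré's inequality gives $\|(\psi-a)1_{\bar G}\|\le CR^{5/4}$. Therefore the functions
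$$u=(s-M(\psi))1_G,\qquad \bar u=(s-M(a))1_{\bar G}$$
satisfy $\|u-\bar u\|\le CR^{11/8}$.

Condition on all spins outside $G$. At most $R^2$ sites of $Q\cap\Gamma$ are occupied, so their dipolar interaction with $G$ is $O(R^{5/2})$. Up to this error and a constant, (4) and (11) give the conditional exponent $-\frac12(u,Du)+(\psi,s1_G)+W$. Replace $u$ by $\bar u$, $\psi1_G$ by $a1_{\bar G}$, and $W$ by its sum over the needles tiling $\bar G$. The first two replacements cost $O(R^{23/8})$, and the third costs at most $\delta_RR^3$. Thus the conditional Gibbs average obeys

$$
\big\langle e^{\frac12(u,(D-D_\rho)u)}\big\rangle\le e^{\delta_RR^3}\,\frac{\mathcal Z(D_\rho,a)}{\mathcal Z(D,a)},\qquad
\mathcal Z(\mathsf D,a)=\sum_{\sigma_{\bar G}}e^{-\frac12(\bar u,\mathsf D\bar u)+\sum_\Lambda W_\Lambda+(a,s1_{\bar G})}.\tag{15}
$$

For a fixed step function $a$, these partition functions involve only the disorder in $\bar G$, which is unaffected by the conditioning on the cavity. They satisfy

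$$
\mathbb E\ln\mathcal Z(D,a)\ge\int_{\bar G}f(a)-\delta_RR^3,\qquad
\mathbb E\ln\mathcal Z(D_\rho,a)\le\int_{\bar G}f(a)+\delta_RR^3 .\tag{16}
$$

The first inequality is the variational principle for the product of the states (9). The cross terms again vanish. For the second, note that the matrix elements of $D_\rho$ between cells are at most $C\rho|x-y|^{-4}$. Cutting them between blocks costs $C\rho R^{-1/2}\ln R$ per site. Apply the same cut in the periodic box, with $s-M(a)$ in place of $s$ in the quadratic form. This identifies the pressure of a block with $f(a)$ up to $\delta_R$.

We now use McDiarmid's inequality [15]. If changing the $i$th of several independent variables changes $X$ by at most $c_i$, then
$$\mathbb P(|X-\mathbb EX|>t)\le2\exp\Big(-2t^2\Big/\sum_ic_i^2\Big).$$
Changing $\omega_x$ changes either logarithm in (16) by at most $C(R^{1/10}+|a(x)|)$. For $\|a\|\le CR^{3/2}$, a deviation $\delta_RR^3$ therefore has probability at most $2\exp(-c\delta_R^2R^{14/5})$. There are only $\exp(CR^{3/2}\ln R)$ admissible step functions.

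Hence, with disorder probability at least $1-e^{-R^2}$, the average in (15) is at most $e^{\delta_RR^3}$ for all tame outside configurations simultaneously. By Markov's inequality, outside an event of Gibbs probability $e^{-R^2}$, tameness implies

$$
(u,(D-D_\rho)u)\le\delta_RR^3 .\tag{17}
$$

Let $S_l=(1-l^2\Delta)^{-1}$, so that $D-D_\rho=DS_\rho$. The true field $E=h-Ds$ satisfies $\psi_R-E=D(u+s1_{Q\cap\Gamma})$. Thus $\|\psi_R-E\|\le CR^{3/2}$, and (17) gives

$$
\|S_l(\psi_R-E)\|\le\delta_RR^{3/2}\qquad\text{for all }l\ge R^{1/10}.\tag{18}
$$

Discard the exceptional events at all scales. Their total disorder probability and total Gibbs probability are each below $1/w$. Put $\Delta_R=\sup_{Q_{R/2}}|\psi_R-h|$, and descend from $R=N$, where $\Delta_N=0$ and (14) holds.

Suppose that scale $2R$ is tame and $\Delta_{2R}\le1$. The difference $b_R-\psi_{2R}$ is $D$ applied to a function bounded by 2 and supported in $Q_{2R}$. So scale $R$ is tame as well. Let $v=\psi_R-\psi_{2R}$ and $l=R^{1/4}$. Let $\zeta$ be a cutoff equal to one on $\frac34Q$ and supported in $\frac78Q$. By (18) at both scales and the gradient bounds,

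$$
\|\zeta v\|^2=(\zeta^2v,S_lv)+((1-S_l)\zeta^2v,v)\le\|v\|\big(\|S_lv\|+l\|\nabla(\zeta^2v)\|\big)\le\delta_RR^3 .
$$

Now (13) gives $\Delta_R\le\Delta_{2R}+\delta_R$. The sum of $\delta_R$ over dyadic $R\ge w$ is again of the form $\delta_w$, and is below one for large $w$. The induction therefore reaches $R=w$, and (10) is proved.

The third step is to build the amplifier. It is a finite set of occupied sites whose only nearest-neighbour pair is the *tip* $\{0,e_3\}$. Set $\xi=0$ on the tip, and let $P_-$ be the Gibbs probability that its two spins are antiparallel. Put $I=[h_0+\varepsilon/2,h_0+\varepsilon]$.

Given $\kappa>0$, we construct an amplifier of radius at most $\exp(C\ln^2(1/\varepsilon))$ and a number $\Theta\le\varepsilon^{-C}$ with the following property. If every site feels an external field within $1/\Theta$ of $h$, then

$$
P_-\ge c_0\quad\text{for }h=h_0,\qquad P_-\le e^{-2\kappa}\quad\text{for }h\in I.\tag{19}
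$$

Here $C$ may depend on $\kappa$, but $c_0>0$ does not. The periodic couplings on a fixed finite set converge to (2) as $N\to\infty$, so we may work with (2).

Choose an axial lattice vector $\mathbf e$ with $|\mathbf e|\ge2$ and $K(\mathbf e)>0$. Our building units are single dipoles and pairs $\{x,x+\mathbf e\}$. In a field $a$, isolated units have the mean spins
$$m_1(a)=\tanh a,\qquad m_2(a)=\frac{\sinh2a}{\cosh2a+e^{-2K(\mathbf e)}} .$$
For $a>0$ the ratio $m_2/m_1=(\cosh2a+1)/(\cosh2a+e^{-2K(\mathbf e)})$ has negative derivative. Put $V=m_1$ if $h_0=0$, and $V=[m_2(h_0)/m_1(h_0)]m_1-m_2$ otherwise. Then $V(h_0)=0$, $V'(h_0)>0$, and $V$ is positive on $(h_0,\infty)$ with a positive limit at infinity.

A *stage* of radius $r$ consists of units based on the sublattice $L\mathbb Z^3$. Here $L$ is a large constant, $\gamma=L^{-3}$ and $r\gg L$. Single dipoles are placed in the balls of radius $r/10$ about $re_3$ or $re_1$, and pairs in those about $-re_3$ or $-re_1$. The coupling $K$ is positive on the axial balls, negative on the others, and of order $r^{-3}$. Let $\lambda_1$ and $\lambda_2$ be the sums of $K(x)$ over the sites of the two kinds of unit. By adding units one at a time, we can give each $\lambda_j$ any value in $[-c\gamma,c\gamma]$, up to $O(r^{-3})$.

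An isolated stage in a uniform field $a$ produces at the origin the mean total field $\Phi(a)=a+\sum_xK(x)\langle\sigma_x\rangle$. Uniformly in $a$ and $r$,

$$
\Phi(a)=a+\lambda_1m_1(a)+\lambda_2m_2(a)+O(\gamma^{3/2}),\tag{20}
$$

and the same error bound holds after one differentiation.

To see this, we use a Gaussian decoupling as in [16]. The matrix of couplings between different units has operator norm $O(\gamma)$. Indeed, the dipolar kernel is bounded on $\ell^2(\mathbb Z^3)$ by the cell averaging used in (4), it is homogeneous of degree $-3$, and the remaining terms have row sums $O(L^{-4})$. Add a multiple of the identity to obtain a matrix $\mathsf B$ with $0<\mathsf B\le C\gamma$. Let $\phi$ be $\mathsf B\sigma$ plus an independent centred Gaussian vector of covariance $\mathsf B$.

Given $\phi$, the units are independent and feel the extra fields $\phi_x$. For small $\gamma$, minus the logarithm of the density of $\phi$ has Hessian at least $\mathsf B^{-1}-2\ge c/\gamma$. The Brascamp–Lieb inequality [17] then gives ${\rm Var}\,H(\phi)\le C\gamma\langle|\nabla H|^2\rangle$ for smooth $H$. Consequently the spin covariance matrix differs from the averaged conditional covariance matrix by $O(\gamma)$ in norm. In particular, its norm is bounded for all real external fields.

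Moreover $\langle|\phi|^2\rangle=\langle|\mathsf B\sigma|^2\rangle+{\rm tr}\,\mathsf B$ is at most $C\gamma$ per site. Setting $\phi=0$ in the conditional means and covariances therefore costs $O(\gamma^{1/2})$ per site on average. There are $O(\gamma r^3)$ sites, each of weight $O(r^{-3})$. This proves (20) and its differentiated form.

Choose $\lambda_1m_1+\lambda_2m_2=c\gamma V+O(r^{-3})$. If $h_0=0$, then $\Phi(h_0)=h_0$ by symmetry. If $h_0>0$, varying $\lambda_1$ by $O(\gamma^{3/2})$ changes the sign of $\Phi(h_0)-h_0$. One added dipole exerts on the others a field of bounded $\ell^2$ norm. By the covariance bound, it changes $\Phi(h_0)$ by $O(r^{-3/2})$. So we can arrange that $\Phi(h_0)=h_0+O(r^{-3/2})$.

Now fix $L$ large. Use the derivative of (20) near $h_0$, and (20) itself further to the right. We obtain

$$
|\Phi'|\le2,\qquad \Phi(h_0+y)-\Phi(h_0)\ge y+c\gamma\min(y,1)\quad(y\ge0).\tag{21}
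$$

The amplifier consists of the tip and $n$ such stages, with radii $r_i=\Theta^{n+1-i}$ and maps $\Phi_i$. Put $a_1=h$ and $a_{i+1}=a_i+\sum_{x\in{\rm stage}\ i}K(x)\sigma_x$. Given all other spins, each site of stage $i$ feels the field $a_i+O(1/\Theta)$. The outer stages produce an almost uniform field there, and the inner stages and the tip contribute $O(\Theta^{-3})$. Likewise, the tip feels $a_{n+1}+O(1/\Theta)$.

By the covariance bound, $a_{i+1}$ has conditional mean $\Phi_i(a_i)+O(1/\Theta)$ and conditional variance $O(r_i^{-3})$. Chebyshev's inequality gives $|a_{i+1}-\Phi_i(a_i)|\le C/\Theta$ for all $i$, except with probability $Cn/\Theta$.

Take $n=\lceil C'\ln(1/\varepsilon)\rceil$ and $\Theta=C''2^n/\varepsilon$, with $C'$ and then $C''$ large. For $h=h_0$, (21) gives $|a_{n+1}-h_0|\le C2^n/\Theta\le1$. For $h\in I$, the difference $a_i-h_0$ grows geometrically until it reaches one, and linearly afterwards. So $a_{n+1}$ exceeds any prescribed constant. This proves (19), with $c_0$ depending only on $h_0$ and $K(e_3)$.

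The last step converts this information about real fields into a count of complex zeros. Choose a dyadic $w=\exp(C\ln^3(1/\varepsilon))$, with $C$ so large that $w\ge e^{2\kappa}$, that $\delta_w+O(1/w)\le1/\Theta$, and that the amplifier fits in $Q_{w/2}$ and has at most $w^2$ sites. The term $O(1/w)$ accounts for the field produced through $W$ by the spins outside $Q_w$. Let $\mathcal A_x$ be the event that the cavity centred at $x$ contains exactly the translated amplifier. It depends only on $\eta$, and
$$\mathbb P(\mathcal A_x)\ge\min(p,1-p)^{w^4}.$$

Write the bond law as $\alpha\nu+(1-\alpha)\nu'$, where $\alpha>0$ and $\nu$ has a bounded density. Give each bond an independent uniform mark $U\in[0,1]$ and independent samples from $\nu$ and $\nu'$. The first sample is used when $U\le\alpha$. For $0\le t\le t_0=\min(\alpha,w^{-602})$, replace the coupling $\xi$ on $\{x,x+e_3\}$ by $-\kappa$ whenever $\mathcal A_x$ occurs and the mark is at most $t$. Let $B_t$ be the number of replaced bonds, and let $Z_t$ be the new partition function multiplied by $e^{-\kappa B_t}$. Thus $Z_0=Z$.

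Condition on $\mathcal A_0$ and set the tip coupling to zero. This system satisfies the hypothesis of (10). For $R\ge w^{200}$ we use the modified medium, which has range $w^2$. For smaller $R$ we use the original medium, since with probability at least $1-w^{-2}$ no vertical bond in $Q_{w^{200}}$ has a mark below $t$. By (10) and (19), each of the bounds $P_-(h_0)\ge c_0/2$ and $P_-(h)\le2e^{-2\kappa}$, for fixed $h\in I$, holds with conditional probability at least $1-1/w$.

As a function of one bond between occupied sites, the partition function is $e^{\xi}Z_++e^{-\xi}Z_-$. The replacement turns it into $e^{-2\kappa}Z_++Z_-$. For real $h$, the ratio of the second expression to the first is comparable to $e^{-2\kappa}+P_-$, with constants depending only on $\nu$. Differentiating the product measure of the marks and using translation invariance, we obtain

$$
\frac d{dt}\mathbb E\ln Z_t(h)=N^3\,\mathbb P(\mathcal A_0)\Big\{\mathbb E\big[\ln(e^{-2\kappa}+P_-(h))\,\big|\,\mathcal A_0\big]+O(1)\Big\}.\tag{22}
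$$

Put $Z^*=Z_{t_0}$, $B=B_{t_0}$ and $\bar B=\mathbb EB=t_0N^3\mathbb P(\mathcal A_0)$. Integration of (22) gives

$$
\mathbb E\ln\frac{Z^*(h_0)}{Z(h_0)}\ge-C_1\bar B,\qquad \mathbb E\ln\frac{Z^*(h)}{Z(h)}\le(C_1-\kappa)\bar B\quad(h\in I),\tag{23}
$$

where $C_1>0$ is independent of $\kappa$.

For complex fields we average over single couplings, in the spirit of Wegner's bounds on the density of states [18]. Since $\nu$ has bounded density and bounded support, all complex numbers $Z_\pm$ satisfy

$$
\int|e^\xi Z_++e^{-\xi}Z_-|^{-1/2}d\nu(\xi)\le C\max_\pm|Z_\pm|^{\,-1/2}\le e^{C_1/2}|e^{-2\kappa}Z_++Z_-|^{-1/2}.\tag{24}
$$

The middle expression means $C(\max_\pm|Z_\pm|)^{-1/2}$. The first inequality is immediate when $|Z_+|$ is much smaller than $|Z_-|$, and otherwise follows from the integrability of $|e^{2\xi}+Z_-/Z_+|^{-1/2}$. We have enlarged $C_1$ by an amount depending only on $\nu$.

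Condition on everything except the original values of the $B$ replaced bonds, and apply (24) to each of them in turn. For any complex $h$ with $Z^*(h)\ne0$, the conditional mean of $|Z^*(h)/Z(h)|^{1/2}$ is at most $e^{C_1B/2}$.

Let $\Omega$ be the disc $|h-h_0|<\varepsilon$ with the slit $I$ removed, and let $\varpi$ be its harmonic measure seen from $h_0$. By scaling, $\varpi(I)$ is a positive absolute constant. The Poisson–Jensen formula [19] expresses
$$\mathcal J(Z)=\int\ln|Z|\,d\varpi-\ln Z(h_0)$$
as the sum, over the zeros $z$ in $\Omega$, of the Green function of $\Omega$ with pole $h_0$. This function lies between $0$ and $\ln(\varepsilon/|z-h_0|)$. Hence

$$
\mathcal J(Z^*)\ge0,\qquad \mathcal J(Z)\le\int_0^\varepsilon\mathcal N(h_0,\tau)\,\frac{d\tau}\tau .\tag{25}
$$

Write $\mathcal J(Z^*)-\mathcal J(Z)=X+Y$, where

$$
X=C_1B+\int_I\ln\frac{Z^*}Z\,d\varpi-\ln\frac{Z^*(h_0)}{Z(h_0)},\qquad
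Y=\int_{\partial\Omega\setminus I}\ln\Big|\frac{Z^*}Z\Big|\,d\varpi-C_1B .
$$

By (24) and Jensen's inequality, $\mathbb Ee^{Y/2}\le1$. So $Y\le N^2$ except with probability $e^{-N^2/2}$.

By (23), $\mathbb EX\le(3C_1-\kappa\varpi(I))\bar B$. We now fix $\kappa=(3C_1+3)/\varpi(I)$, which is independent of $\varepsilon$. Then $\mathbb EX\le-3\bar B$. Changing one site variable changes $X$ by at most $C(w^4+\ln N)$, while $\bar B$ is proportional to $N^3$. For large $N$, McDiarmid's inequality gives $X\le-2\bar B$ except with probability $e^{-N^2}$. Since $\mathcal J(Z^*)\ge0$, we conclude that

$$
\mathcal J(Z)\ge2\bar B-N^2\ge\bar B\tag{26}
$$

with probability at least $1-e^{-N}$.

Finally, $|Z(h_0+z)|\le Z(h_0)e^{N^3|z|}$, so Jensen's formula gives $\mathcal N(h_0,\tau)\le eN^3\tau$. Thus $\mathcal N(h_0,\tau)\le[eN^3\tau\,\mathcal N(h_0,\varepsilon)]^{1/2}$ for $\tau\le\varepsilon$. Inserting this in (25) and using (26), we find
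$$\mathcal N(h_0,\varepsilon)\ge\frac{\bar B^2}{4e\varepsilon N^3}\ge N^3e^{-Cw^4}.$$
With our choice of $w$, this is (3), and the proof is complete.

Let us compare (3) with the earlier picture. Apply the Borel–Cantelli lemma to rational $h_0$ and $\varepsilon$. Almost surely, every limit point of the distribution of zeros per site contains the whole real axis in its support. Taking $h_0=0$ establishes Griffiths tails in the temperature interval proposed in [8], and shows that they reach the origin. Taking $h_0\ne0$ shows that a positive fraction of the zeros violates the circle theorem.

Since (3) places no condition on the temperature, the tails also persist above $T_c(1)$. This is an effect of the dipolar force. For $g=0$ the interaction is absolutely summable, and at high temperature the standard expansions give a zero-free neighbourhood of the real axis for every sample [20]. The Gaussian self-consistent equation cannot show the effect either. Above its transition temperature, the implicit function theorem makes its solution analytic near $h=0$.

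In summary, a diluted dipolar dielectric of the form (1) has no YL gap at any real field or any temperature. We do not claim that the bound (3) is sharp, and the density it guarantees is far too small to measure. The continuous part of the bond disorder was needed for (24), and we have not treated pure site dilution. Our result concerns the density of zeros, which is the criterion for a Griffiths phase used in [8]. It shows that no limit of $N^{-3}\ln|Z(h)|$ is harmonic in a complex neighbourhood of a real field. Whether the free energy restricted to real fields also fails to be analytic remains open.

---

[1] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[2] A. Sütő, J. Phys. A **15**, L749 (1982).

[3] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[4] A. J. Bray and D. Huifang, Phys. Rev. B **40**, 6980 (1989).

[5] P. Y. Chan, N. Goldenfeld and M. Salamon, arXiv:cond-mat/0603533; C. Laumann, A. Scardicchio and S. L. Sondhi, arXiv:0712.3540.

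[6] Y. Matsuda, H. Nishimori and K. Hukushima, arXiv:0712.4063.

[7] P. N. Timonin, Ferroelectrics **199**, 69 (1997).

[8] V. A. Stephanovich, *Griffiths phase manifestation in disordered dielectrics*, Eur. Phys. J. B **18**, 17 (2000); arXiv:cond-mat/0004419.

[9] R. B. Griffiths, Phys. Rev. **176**, 655 (1968).

[10] Y. Jiang, Z. Qiu, J. Liu, H. Hao and X.-Y. Zhang, arXiv:2612.10503. Monotone summable approximations of the dipolar energy and marginal trial states are used there for the undiluted lattice. Our first step is a quenched, quantitative relative of that argument.

[11] J. Machta and R. A. Guyer, Phys. Rev. B **36**, 2142 (1987).

[12] M. Avellaneda and F.-H. Lin, Commun. Pure Appl. Math. **40**, 803 (1987).

[13] S. N. Armstrong and C. K. Smart, Ann. Sci. Éc. Norm. Supér. **49**, 423 (2016). The idea of obtaining a rate from the increments of a monotone quantity, used after (8), also comes from this work.

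[14] E. De Giorgi, Mem. Accad. Sci. Torino (3) **3**, 25 (1957).

[15] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[16] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[18] F. Wegner, Z. Phys. B **44**, 9 (1981).

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[20] B. Simon, *The Statistical Mechanics of Lattice Gases*, Vol. I (Princeton University Press, 1993).
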